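\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\stww}{stww}
\DeclareMathOperator{\utww}{utww}
\newcommand{\Dq}{D_{\mathrm{qr}}}
\newcommand{\Df}{D_{\mathrm{f}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\defin}[1]{\emph{#1}}

\title{A Direct Proof of the Quasirandomness Bounds\\ for Uniform Twin-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontogeorgiou and Miraftab bounded the uniform twin-width of a finite group from below in terms of its quasirandom degree, and from above in terms of its order and of its minimum faithful complex degree. We give a simpler proof of their theorem. The lower bound becomes a double count, which also raises the exponent from $1/4$ to the optimal value $1/2$. The two upper bounds come from a single induction, with a Frattini argument in place of the Nikolov--Pyber theorem on finite linear groups. Beyond textbook facts, we use only the list of finite simple groups and its standard numerical data.
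\end{abstract}

\section{Introduction}

\defin{Twin-width} measures how well a graph or a matrix can be collapsed by successive identifications. It was defined in \cite{BKTW}, following work of Guillemot and Marx on permutations \cite{GM}. In Twin-width VII \cite{BGTT}, Bonnet, Geniet, Tessera and Thomass\'e attached to each group $G$ a number $\utww(G)$, its \defin{uniform twin-width}, which records how simple all the translations of $G$ can be made by a single ordering of its elements. They left open whether this number is bounded over finite groups.

Kontogeorgiou and Miraftab \cite{KM} showed that it is not, and deduced that the Houghton groups and Thompson's group $V$ have finite twin-width and infinite uniform twin-width. Their main theorem compares $\utww(G)$ with two representation degrees of a nontrivial finite group $G$. One is $\Dq(G)$, the least dimension of a nontrivial irreducible complex representation, which is Gowers' measure of quasirandomness \cite{Gowers}. The other is $\Df(G)$, the least dimension of a faithful complex representation.

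Their lower bound combines Gowers' mixing lemma with the grid theorem for twin-width. Their upper bounds use the results of \cite{BGTT} on abelian groups, extensions and faithful actions, the minimal permutation degrees of the finite simple groups, and a theorem of Nikolov and Pyber \cite{NP}: a finite subgroup of $\GL_d(\CC)$ acts on $O(d^2)$ points with abelian kernel. This last theorem is the deepest step. On top of the classification of finite simple groups, its proof needs the structure of primitive linear groups, the generalised Fitting subgroup, and the automorphism groups of simple groups and of $p$-groups of symplectic type.

\paragraph{Methods and outline.} We prove the following theorem. Logarithms are natural.

\begin{thm}\label{thm:main}
For suitable absolute constants $c,C>0$, the following holds. If $G$ is a finite group of order $N>1$, then
\[
 c\,\Dq(G)^{1/2}\leq\utww(G)\leq C\Df(G)
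 \qquad\text{and}\qquad
 \utww(G)\leq CN^{3/14}.
\]
If moreover $G$ is nonabelian simple, then $\Df(G)=\Dq(G)\geq\frac12\sqrt{\log N}$, so that
\[
 c\,\Dq(G)^{1/2}\leq\utww(G)\leq C\Dq(G)
 \qquad\text{and}\qquad
 c(\log N)^{1/4}\leq\utww(G)\leq CN^{3/14}.
\]
\end{thm}

The main theorem of \cite{KM} is the same statement with the smaller exponents $1/4$ and $1/8$ in place of $1/2$ and $1/4$, so it follows from Theorem~\ref{thm:main}.

For the lower bound we keep from \cite{KM} the idea of cutting $G$ into equal intervals and applying Gowers' lemma to each pair. Instead of searching for a grid, we count the nonzero zones of a matrix directly from an identification sequence (Lemma~\ref{lem:zones}). This removes both the grid theorem and the union bound that costs \cite{KM} half of the exponent.

For the upper bounds, the point is that \textbf{one proper subgroup of small index is enough}. Its core need not be abelian, because we can list its cosets and continue by induction inside it. Such a subgroup can be found in any nonabelian simple quotient by a short argument (Lemma~\ref{lem:quotient}), and none of the structure theory above is needed. Like those of \cite{KM}, our upper bounds do depend on the classification. It enters only through Table~\ref{tab:lie}, whose data also underlie the original proof.

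Section~\ref{sec:prelim} gives the definitions and some known lemmata, with proofs. Section~\ref{sec:finite} proves Theorem~\ref{thm:main} and shows that the exponent $1/2$ is best possible.

\section{Preliminaries}\label{sec:prelim}

All groups and matrices are finite, except for the ambient groups $\GL$ and $\PGL$ and the scalars $\CC^\times$.

\paragraph{Twin-width of binary matrices.} An \defin{identification} in a $0$--$1$ matrix replaces two consecutive rows, or two consecutive columns, by their entrywise maximum. An \defin{identification sequence} reduces a matrix $M$ to a single entry by such steps. Its \defin{width} is the largest number of $1$'s that ever occurs in one row or one column. The least possible width is the (strict) \defin{twin-width} $\stww(M)$.

At every stage, the current rows and columns stand for intervals of rows and of columns of $M$, which we call \defin{parts}. The entry indexed by parts $X$ and $Y$ is $1$ exactly when $M$ has a $1$ in $X\times Y$.

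The first assertion below, with its proof, is from \cite[Section~2]{KM}.

\begin{lem}\label{lem:perm}
An $m\times m$ permutation matrix has twin-width at most $\lceil\sqrt m\,\rceil$. The matrix of a cyclic shift $i\mapsto i+j \pmod m$ has twin-width at most $2$.
\end{lem}

\begin{proof}
Let $s=\lceil\sqrt m\,\rceil$. Split the rows into at most $s$ intervals of length at most $s$, and merge each interval. So far each column has one $1$ and each row has at most $s$. Now merge all columns, and then all rows. Merging columns does not increase the number of $1$'s in a row, and there are at most $s$ rows, so the width is at most $s$.

An identity matrix is reduced with width at most $2$ by alternately merging its first two rows and its first two columns. Any other cyclic shift has matrix $\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)$, and reducing the two identity matrices in turn leaves a $2\times2$ matrix.
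\end{proof}

\paragraph{Uniform twin-width of groups.} Given a total order on a group $G$ and $g\in G$, let $M_g$ be the $G\times G$ matrix with its $1$'s at the positions $(x,xg)$. The \defin{uniform twin-width} $\utww(G)$ is the minimum, over all orders, of $\max_{g\in G}\stww(M_g)$. The next lemma uses the ordering by cosets from \cite[Section~6]{BGTT}.

\begin{lem}\label{lem:cosets}
If $H\leq G$ has index $m$, then $\utww(G)\leq\max\{\utww(H),\lceil\sqrt m\,\rceil\}$. If $H$ is normal and $G/H$ is cyclic, then $\utww(G)\leq\max\{\utww(H),2\}$.
\end{lem}

\begin{proof}
Fix an optimal order on $H$. List the cosets $Hr_1,\dots,Hr_m$ one after another, and order each by means of $h\mapsto hr_i$. For $g\in G$, write $r_ig=h_ir_{\sigma(i)}$ with $h_i\in H$. Since $(hr_i)g=(hh_i)r_{\sigma(i)}$, the submatrix of $M_g$ on $Hr_i\times Hr_{\sigma(i)}$ is the matrix of the translation of $H$ by $h_i$. These $m$ submatrices contain all the $1$'s and share no row or column. We can therefore reduce them one at a time, with width at most $\utww(H)$. What remains is the permutation matrix of $\sigma$, to which Lemma~\ref{lem:perm} applies. If $G/H$ is cyclic with generator $Hr$, the choice $r_i=r^i$ makes $\sigma$ a cyclic shift.
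\end{proof}

\paragraph{Quasirandom groups.} We use two results of Gowers \cite{Gowers}. The first is his mixing lemma, proved by the usual eigenvalue multiplicity argument.

\begin{lem}\label{lem:mixing}
Let $G$ have order $N>1$, and let $A,B\subseteq G$ be nonempty. Then $Ag\cap B=\varnothing$ for at most $N^3/(\Dq(G)|A||B|)$ elements $g\in G$.
\end{lem}

\begin{proof}
In $\CC^G$ with its standard inner product, put $f_g=1_{Ag}-|A|/N$ and $Tv=\sum_{g}\langle v,f_g\rangle f_g$. The operator $T$ is positive semidefinite, kills the constants, and has trace $\sum_g\|f_g\|^2\leq N|A|$. It commutes with right translations, as these permute the $f_g$. An eigenspace for a positive eigenvalue is thus a $G$-module orthogonal to the constants, so its dimension is at least $\Dq(G)$. Hence $\|T\|\leq N|A|/\Dq(G)$, and
\[
 \sum_{g\in G}\Bigl(|Ag\cap B|-\frac{|A||B|}{N}\Bigr)^2
 =\langle T1_B,1_B\rangle\leq\frac{N|A||B|}{\Dq(G)}.
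\]
Each $g$ with $Ag\cap B=\varnothing$ contributes $(|A||B|/N)^2$ to the sum.
\end{proof}

The second is \cite[Theorem~4.7]{Gowers}. Our proof is the Bieberbach--Frobenius proof of Jordan's theorem, specialised to simple groups; see \cite{Muller} for its history and for the constant $25$.

\begin{lem}\label{lem:jordan}
A nonabelian simple group $G$ of order $N$ has $\Df(G)=\Dq(G)\geq\frac12\sqrt{\log N}$.
\end{lem}

\begin{proof}
Nontrivial representations of $G$ are faithful, and faithful ones have a nontrivial irreducible constituent. So the two degrees have a common value $d$, and we may regard $G$ as a group of unitary $d\times d$ matrices. Choose $g\neq1$ minimising the operator norm $\varepsilon=\|g-1\|$. Every conjugate $h$ of $g$ satisfies
\[
 \|ghg^{-1}h^{-1}-1\|=\|(g-1)(h-1)-(h-1)(g-1)\|\leq2\varepsilon^2.
\]
If $\varepsilon<\frac12$, minimality forces $g$ to commute with all its conjugates, which then generate a nontrivial abelian normal subgroup. So $\varepsilon\geq\frac12$. The open balls of radius $\frac14$ about the elements of $G$ are therefore disjoint. They lie in the ball of radius $\frac54$ about $0$, in a space of real dimension $2d^2$. Comparing volumes gives $N\leq25^{d^2}\leq\exp(4d^2)$.
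\end{proof}

\paragraph{Finite simple groups.} For a nonabelian simple group $S$, let $\mu(S)$ be the least index of a proper subgroup, and let $R(S)$ be the least $r$ such that $S$ embeds in $\PGL_r(\CC)$.

Here is all that we quote. By the classification, with finitely many exceptions, $S$ is alternating or appears in Table~\ref{tab:lie}. In the latter case, for an absolute constant $\kappa$,
\begin{equation}\label{eq:data}
 |S|\geq q^a/\kappa,\qquad \mu(S)\leq\kappa q^b,\qquad R(S)\geq q^e/\kappa .
\end{equation}
These are the leading terms, in places weakened, of the order formulas \cite[Section~5.1]{KL}, the minimal permutation degrees \cite[Table~4]{GMPS}, and the Landazuri--Seitz bounds \cite{LS} as given in \cite[Table~5.3.A]{KL}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|ccc}
 & \PSL_n(q),\ \PSU_n(q) & \PSp_{2n}(q) & \mathrm{P}\Omega^{\epsilon}_n(q)\\
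 & n\geq3 & n\geq1 & n\geq7\\ \hline
a & n^2-2 & 2n^2+n & n(n-1)/2\\
b & 2n-3 & 2n-1 & n-2\\
e & n-1 & n & n-3
\end{array}$

\medskip
$\begin{array}{c|ccccccccc}
 & {}^2B_2 & {}^2G_2 & G_2 & {}^2F_4 & {}^3D_4 & F_4 & E_6,\ {}^2E_6 & E_7 & E_8\\ \hline
a & 5 & 7 & 14 & 26 & 28 & 52 & 78 & 133 & 248\\
b & 2 & 3 & 5 & 10 & 9 & 15 & 21 & 27 & 57\\
e & 3/2 & 2 & 3 & 11/2 & 5 & 8 & 11 & 17 & 29
\end{array}$
\caption{Exponents for the simple groups of Lie type with field parameter $q$. The group $\PSL_2(q)$ appears as $\PSp_2(q)$. The entry $n^2-2$ allows for factoring out a centre of order at most $q+1$.}
\label{tab:lie}
\end{table}

The two resulting inequalities are known; see \cite{NP} for the first and \cite{BS} for the second.

\begin{lem}\label{lem:simple}
There is an absolute constant $C_0\geq4$ such that every nonabelian simple group $S$ satisfies $\mu(S)\leq C_0R(S)^2$ and $\mu(S)\leq C_0|S|^{3/7}$.
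\end{lem}

\begin{proof}
Finitely many groups can be absorbed into $C_0$. Every column of Table~\ref{tab:lie} has $b\leq2e$ and $7b\leq3a$, so \eqref{eq:data} settles the groups of Lie type. For $S=\Alt(n)$ we have $\mu(S)\leq n=O(|S|^{3/7})$. Also, $S$ contains $(\mathbb Z/3)^{\lfloor n/3\rfloor}$ and acts faithfully by conjugation on the space of $R(S)\times R(S)$ matrices. Diagonalising this subgroup gives $\lfloor n/3\rfloor\leq R(S)^2$.
\end{proof}

\section{Finite groups}\label{sec:finite}

We start with the lower bound. Suppose that the rows of a matrix are partitioned into nonempty intervals, and so are its columns. We call these fixed intervals \defin{blocks}, and the product of a row block and a column block a \defin{zone}.

The standard proof that small twin-width excludes large grids \cite{GM,BKTW} examines the first moment at which a part swallows a block. We examine that moment for every block.

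\begin{lem}\label{lem:zones}
If a matrix of twin-width at most $t$ has $k\geq2$ row blocks and $k$ column blocks, then at most $4tk$ of its zones contain a $1$.
\end{lem}

\begin{proof}
Follow an identification sequence of width at most $t$. Say that a block \defin{dies} when it first becomes a proper subset of a part. Every block is alive at the start and dead at the end, and a row block never dies at the same step as a column block. Charge each nonzero zone to whichever of its two blocks dies first.

Consider the moment at which a block $I$ dies, inside a part $X$. By symmetry, let $I$ be a row block. If the zone $I\times J$ is charged to $I$, then $J$ is still alive, and it meets one of the at most $t$ column parts in which the row $X$ has a $1$. A part meets at most two living blocks, since otherwise it would properly contain the middle one of three. So each of the $2k$ blocks is charged at most $2t$ times.
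\end{proof}

\begin{thm}\label{thm:lower}
Every nontrivial finite group $G$ satisfies $\Dq(G)\leq512\utww(G)^2$.
\end{thm}

\begin{proof}
Put $N=|G|$, $t=\utww(G)$ and $k=8t$. As $\Dq(G)\leq N$, we may assume that $k\leq N$. Order $G$ optimally, and cut it into $k$ intervals of size at least $\lfloor N/k\rfloor\geq N/(2k)$, to be used as both row and column blocks.

The zone $A\times B$ of $M_g$ is zero exactly when $Ag\cap B=\varnothing$. By Lemma~\ref{lem:zones}, each $M_g$ has at least $k^2-4tk=k^2/2$ zero zones. Hence some pair of blocks $A,B$ satisfies $Ag\cap B=\varnothing$ for at least $N/2$ elements $g$. Lemma~\ref{lem:mixing} now gives
\[
 \frac N2\leq\frac{N^3}{\Dq(G)|A||B|}\leq\frac{4k^2N}{\Dq(G)},
\]
so $\Dq(G)\leq8k^2=512t^2$.
\end{proof}

We turn to the upper bounds. A quotient of a linear group of degree $d$ need not have a faithful representation of degree $d$, even a projective one. The next lemma says that for a simple quotient, any such failure produces the subgroup that we want. Passing to a minimal extension of the quotient is a device of Feit and Tits \cite{FT}, who prove a much finer statement. Here it is enough to count characters on $\End(V)$.

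\begin{lem}\label{lem:quotient}
If a finite group $G\leq\GL_d(\CC)$ has a nonabelian simple quotient $S$, then $R(S)\leq d$ or $\mu(S)\leq d^2$.
\end{lem}

\begin{proof}
Replacing $G$ by a minimal subgroup that maps onto $S$, we may assume that
\begin{equation}\label{eq:minimal}
 \text{every proper subgroup has proper image in $S$.}
\end{equation}
Then $G$ is perfect, since its commutator subgroup maps onto $S$. Choose a nontrivial irreducible submodule $V\subseteq\CC^d$, and let $\bar G$ be the image of $G$ in $\PGL(V)$. As $G$ is perfect, it does not act on $V$ by scalars. So the kernel of $G\to\bar G$ is a proper normal subgroup, and by \eqref{eq:minimal} and simplicity its image in $S$ is trivial. Thus $S=\bar G/K$ for some $K$, and \eqref{eq:minimal} holds for $\bar G$ too. If $K=1$, then $R(S)\leq d$.

Otherwise, let $P\neq1$ be a Sylow subgroup of $K$. The Frattini argument gives $\bar G=KN_{\bar G}(P)$, so $P$ is normal in $\bar G$ by \eqref{eq:minimal}. Its centre $A$ is then a nontrivial abelian normal subgroup of $\bar G$. The conjugation action of $A$ on $\End(V)$ is faithful and splits into linear characters. Let $\Omega$ be the set of characters that occur. Then $|\Omega|\leq d^2$, and $\bar G$ permutes $\Omega$.

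Suppose that $\bar G$ fixes every $\chi\in\Omega$. Then $\chi(xyx^{-1})=\chi(y)$ for all $x\in\bar G$ and $y\in A$, so $A$ is central in $\bar G$ by faithfulness. Let $u\in\GL(V)$ represent a nontrivial element of $A$. For $g\in G$ we have $gug^{-1}=\lambda(g)u$ on $V$, where $\lambda\colon G\to\CC^\times$ is a homomorphism. Since $G$ is perfect, $\lambda=1$. By Schur's lemma $u$ is a scalar, a contradiction.

Hence some $\chi\in\Omega$ has a proper stabiliser in $\bar G$, of index at most $d^2$. Its image in $S$ has index at most $d^2$ and is proper by \eqref{eq:minimal}.
\end{proof}

\begin{thm}\label{thm:upper}
Every finite group $G\leq\GL_d(\CC)$ of order $N$ satisfies
\[
 \utww(G)\leq\Bigl\lceil\sqrt{C_0}\,\min\{d,N^{3/14}\}\Bigr\rceil .
\]
\end{thm}

\begin{proof}
We fix $d$ and use induction on $N$, the case $N=1$ being clear. The right-hand side is at least $2$ and is nondecreasing in $N$, so by induction it bounds $\utww(H)$ for every proper subgroup $H$. Let $S$ be a simple quotient of $G$. If $S$ is cyclic, apply Lemma~\ref{lem:cosets} to the kernel of $G\to S$. Otherwise, Lemmas~\ref{lem:simple} and~\ref{lem:quotient} give a proper subgroup of $S$ of index at most $C_0\min\{d^2,N^{3/7}\}$. Apply Lemma~\ref{lem:cosets} to its preimage in $G$.
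\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds for arbitrary $G$ are Theorem~\ref{thm:lower} and Theorem~\ref{thm:upper} with $d=\Df(G)$. For nonabelian simple $G$, combine them with Lemma~\ref{lem:jordan}.
\end{proof}

Kontogeorgiou and Miraftab ask whether their bounds are attained. The lower bound in terms of $\Dq$ is attained once its exponent is raised to $1/2$.

\begin{cor}
We have $\utww(\Alt(n))=\Theta(\sqrt n)$. In particular, uniform twin-width is unbounded over finite groups, and the exponent $1/2$ in Theorem~\ref{thm:main} cannot be increased, even for simple groups.
\end{cor}

\begin{proof}
It is classical that $\Dq(\Alt(n))=n-1$ for $n\geq6$, so Theorem~\ref{thm:lower} gives the lower bound. Lemma~\ref{lem:cosets}, applied along the chain $\Alt(n)>\Alt(n-1)>\dots>\Alt(2)=1$, gives $\utww(\Alt(n))\leq\lceil\sqrt n\,\rceil$.
\end{proof}

We close by explaining why the classification seems hard to remove from the upper bounds. Let $t=\utww(G)\leq N/8$. Take $A$ and $B$ from the proof of Theorem~\ref{thm:lower}, and put $E=\{g:Ag\cap B=\varnothing\}$. For all $y,z\in G$, the set $Ay^{-1}\cap yEz^{-1}\cap Bz^{-1}$ is product-free. Since $(w,y,z)\mapsto(wy,y^{-1}wz,wz)$ is a bijection of $G^3$, the average size of this set is $|A||E||B|/N^2\geq N/(512t^2)$. The upper bounds of Theorem~\ref{thm:main} therefore yield product-free sets of sizes $\Omega(N^{4/7})$ and $\Omega(N/\Df(G)^2)$. Such sets are known to exist \cite{BS,NP}, but we know of no proof of either fact that avoids the classification.

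\end{document}
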